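# Noise sensitivity and isoperimetry for quantum Boolean functions: the critical exponent is 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Benjamini–Kalai–Schramm theorem and the Eldan–Gross inequality for quantum Boolean functions, in terms of the $L_2$-influences $I_j$ of Montanaro and Osborne. The classical quantity $\sum_j I_j^2$ must be replaced by $\sum_j I_j^{4/3}$: both theorems hold with exponent $4/3$ and fail for every larger exponent. Our inequality has an $L_p$ form that implies both the known $L_1$ quantum Eldan–Gross inequality and the recently proved quantum KKL theorem. We also show that Friedgut's junta theorem, whose quantum analogue Montanaro and Osborne conjectured, and Talagrand's influence inequality both fail for $L_2$-influences.

## 1. Introduction

Let $\tau$ be the normalized trace on $M_2(\mathbb C)^{\otimes n}$, and let $\|A\|_p=\tau(|A|^p)^{1/p}$. A *quantum Boolean function* is an operator $T$ with $T=T^*$ and $T^2=1$. Write $T=\sum_s\widehat T(s)\sigma_s$ for its Pauli expansion, and $|s|$ for the number of non-identity factors of $\sigma_s$. Let $E_j$ be the normalized partial trace on qubit $j$, and put
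$$d_jA=A-E_jA=\tfrac14\sum_{\sigma\in\{X,Y,Z\}}(A-\sigma_jA\sigma_j),\qquad |\nabla A|=\Big(\sum_j|d_jA|^2\Big)^{1/2}.$$
The $L_p$-influence of qubit $j$ is $\mathrm{Inf}^p_j(T)=\|d_jT\|_p^p$. The influence defined by Montanaro and Osborne [MO] is $I_j=\mathrm{Inf}_j^2(T)$. We write
$$I(T)=\sum_jI_j=\sum_s|s|\widehat T(s)^2,\qquad \operatorname{Var}T=1-\tau(T)^2,\qquad \mathrm{Stab}_\rho(T)=\sum_{s\ne0}\rho^{|s|}\widehat T(s)^2 .$$
A sequence of functions is *noise sensitive* if $\mathrm{Stab}_\rho\to0$ for each $\rho\in(0,1)$.

### Previous results

Diagonal $T$ are classical Boolean functions. For them all $L_p$-influences coincide, and the following five theorems hold.

* **KKL** [KKL]: $\log(1/\max_jI_j)\le C\,I(T)/\operatorname{Var}T$.
* **Talagrand** [T]: $\operatorname{Var}T\le C\sum_jI_j/\log(e/I_j)$.
* **Friedgut** [F]: if $I(T)$ is bounded, then $T$ is close to a function of boundedly many coordinates.
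* **BKS** [BKS, KK]: if $\sum_jI_j^2\to0$, the sequence is noise sensitive.
* **Eldan–Gross** [EG]: $\operatorname{Var}T\sqrt{\log(1+1/\sum_jI_j^2)}\le C\,\||\nabla T|\|_1$.

Montanaro and Osborne conjectured quantum versions of the KKL and Friedgut theorems [MO, §11]. The classical proofs use $\|d_jT\|_1=\|d_jT\|_2^2$, which fails for quantum Boolean functions.

Most later work therefore used $L_p$-influences with $p<2$. Rouzé, Wirth and Zhang [RWZ] proved KKL, Talagrand and Friedgut theorems of this kind. Jiao, Lin, Luo and Zhou [JLLZ1] proved the Eldan–Gross inequality with $\sum_j\|d_jT\|_1^2$ in place of $\sum_j I_j^2$; see also [BGX, CL]. In terms of the $I_j$, this yields only the inequality with $\sum_jI_j$, which does not imply KKL.

In September 2026 the same four authors proved the quantum KKL conjecture [JLLZ2], in the form above with $C=2^{11}$. To our knowledge, none of the other four theorems had been proved or disproved for $L_2$-influences. We settle all four.

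### New results

For $1\le p\le2$ put
$$\alpha=\alpha(p)=\frac{2p}{2p-1},\qquad \Lambda_p(T)=\Big(\sum_j\mathrm{Inf}_j^p(T)^{\alpha}\Big)^{1/\alpha}.$$
Thus $\alpha(1)=2$ and $\alpha(2)=4/3$.

**Theorem 1.** *Let $T\neq\pm1$ be a quantum Boolean function and let $1\le p\le2$. Then*
$$\mathrm{Stab}_{1/12}(T)\le\sqrt{\operatorname{Var}T}\;\Lambda_p(T),\tag{1}$$
*and, with an absolute constant $C$,*
$$\operatorname{Var}T\,\sqrt{\log\Big(1+\frac1{\sum_j\mathrm{Inf}_j^p(T)^\alpha}\Big)}\le C\,\big\||\nabla T|\big\|_1.\tag{2}$$

By Hölder's inequality, (1) gives $\mathrm{Stab}_{12^{-t}}(T)\le\Lambda_p(T)^t$ for $0<t\le1$. In particular, **$\sum_jI_j^{4/3}\to0$ implies noise sensitivity.**

At $p=1$, (2) is the Eldan–Gross inequality of [JLLZ1]. At $p=2$, (1) implies the quantum KKL theorem. Indeed, put $V=\operatorname{Var}T$, $\delta=\max_jI_j$ and $\kappa=I(T)/V\ge1$. Jensen's inequality and (1) give
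$$V\,12^{-\kappa}\le\sqrt V\,\delta^{1/4}(\kappa V)^{3/4},$$
so $\delta\ge\kappa^{-3}12^{-4\kappa}\ge e^{-12\kappa}$. KKL bounds only the mean degree of the Pauli spectrum, whereas (1) bounds the total weight on low degrees.

The exponent in Theorem 1 is optimal.

**Theorem 2.** *Fix $1<p\le2$ and $0<\varepsilon<1/4$. There are an integer $r$ and a constant $C$ such that, for infinitely many $m$, some quantum Boolean function $T$ on $n=rm$ qubits satisfies*
$$\max_j\mathrm{Inf}_j^p(T)\le C\,n^{-1/\alpha+\varepsilon}\qquad\text{and}\qquad\|T-\mathrm{Maj}_m^{\otimes r}\|_2\to0\quad(m\to\infty).$$
*If $p=2$, then also $\||\nabla T|\|_1\le C$.*

Here $\mathrm{Maj}_m$ is the majority function, viewed as a diagonal matrix. These $T$ have variance tending to $1$, and their Pauli weight at degree $r$ tends to $(2/\pi)^r$. Given $\alpha'>\alpha$, a small $\varepsilon$ makes $\sum_j\mathrm{Inf}^p_j(T)^{\alpha'}\to0$.

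So the BKS theorem fails for every exponent above $\alpha(p)$. At $p=2$, the Eldan–Gross inequality fails for every exponent above $4/3$, including the classical exponent $2$. At $p=1$, majority itself shows that both are sharp. For $1<p<2$ we claim sharpness only for (1).

In particular, a quantum Boolean function with noise stability bounded below has a qubit of influence $\gtrsim n^{-3/4}$, and the power $3/4$ is optimal. Classically the answer is $n^{-1/2}$.

The remaining two theorems fail, although a weaker form of Friedgut's theorem survives.

**Theorem 3.**

(a) *For every $n$ there is a traceless quantum Boolean function on $n+1$ qubits with $I(T)\le2$ such that $\|T-A\|_2^2\ge1/3$ for every operator $A$ acting on at most $n/2$ qubits.*

(b) *Let $\varphi\ge0$ satisfy $\varphi(0)=0$ and $\varphi(t)=o(t)$ as $t\to0$. Then $\sum_j\varphi(I_j)$ can be made arbitrarily small by a traceless quantum Boolean function. In particular, Talagrand's inequality fails.*

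(c) *For every quantum Boolean function $T$ and $0<\varepsilon\le1$, there is a set $J$ of at most $e^{C\,I(T)/\varepsilon}$ qubits with $\operatorname{Var}(E_JT)\le\varepsilon$. Here $E_J=\prod_{j\in J}E_j$, $\operatorname{Var}A=\|A-\tau(A)\|_2^2$, and $C$ is absolute.*

The proof of Theorem 1 combines a Lipschitz approximation lemma on the classical cube (§2) with a commutator identity (§3). The idea of exploiting $T^2=1$ through commutators is also central in [JLLZ2], but our estimates are different. Theorem 2 is proved in §4 and Theorem 3 in §5.

## 2. Lipschitz approximation on the cube

Give $\{\pm1\}^n$ the uniform measure. For a real function $f$, put $\partial_if=\frac12(f|_{x_i=1}-f|_{x_i=-1})$. The gradient flow in the next proof follows the approach to directed Poincaré inequalities in [FP, FFP].

**Lemma 4.** *For every $h:\{\pm1\}^n\to\mathbb R$ and all $w_1,\dots,w_n\ge0$, there is a function $g$ with $|\partial_ig|\le w_i$ everywhere and*
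$$\|h-g\|_2^2\le\sum_i\big\|(|\partial_ih|-w_i)_+\big\|_2^2 .$$

*Proof.* The function $\psi_i(t)=\operatorname{sgn}(t)(|t|-w_i)_+$ is nondecreasing and Lipschitz. Put
$$\mathcal E(f)=\sum_i\|\psi_i(\partial_if)\|_2^2,\qquad \mathcal A(f)=\sum_ix_i\,\psi_i(\partial_if).$$
The gradient of $\mathcal E$ in $L_2$ is $2\mathcal A$.

We claim that $\|\mathcal A(f)\|_2^2\ge\mathcal E(f)$. Write $v_i=\psi_i(\partial_if)$, which does not depend on $x_i$. For $i\ne j$, averaging first over $x_i$ and $x_j$ gives
$$\mathbb E[x_iv_i\,x_jv_j]=\mathbb E[\partial_jv_i\,\partial_iv_j].$$
At every point, both $\partial_jv_i$ and $\partial_iv_j$ are nonnegative multiples of $\partial_i\partial_jf$. So all cross terms are nonnegative, which proves the claim.

Solve $\dot f_t=-\mathcal A(f_t)$ with $f_0=h$. Then
$$\tfrac d{dt}\mathcal E(f_t)=-2\|\mathcal A(f_t)\|_2^2\le-2\mathcal E(f_t),$$
so $\mathcal E(f_t)\to0$. While $\mathcal E(f_t)>0$, the claim also gives $\frac d{dt}\sqrt{\mathcal E(f_t)}\le-\|\dot f_t\|_2$. If $\mathcal E$ reaches $0$, the flow stops. Hence the trajectory has length at most $\sqrt{\mathcal E(h)}$, and its limit $g$ satisfies $\mathcal E(g)=0$. ∎

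Let $N$ be the noise operator $Nx^S=2^{-|S|}x^S$. Bonami's $(2,4)$-hypercontractive inequality and its dual [O, Ch. 9] give
$$\|Nv\|_4^2\le\sum_S(3/4)^{|S|}\widehat v(S)^2,\qquad\|Nv\|_2\le\|v\|_{4/3}.\tag{3}$$

**Lemma 5.** *Let $u$ be a real function on a cube, let $L>0$, and put $b=L\|u\|_2$. There is a function $g$ on the same cube with*
$$\|g\|_\infty\le b,\qquad\sum_i\|\partial_ig\|_\infty^2\le b^2,\qquad\|Nu-g\|_2\le\frac{\|u\|_2}{2L}.$$

*Proof.* Put $h=Nu$. By (3), $\|h\|_4\le\|u\|_2$. Since $\partial_ih=\frac12N\partial_iu$, (3) also gives
$$\sum_i\|\partial_ih\|_4^2\le\tfrac14\sum_S|S|(3/4)^{|S|-1}\widehat u(S)^2\le\|u\|_2^2 .$$
Apply Lemma 4 with $w_i=L\|\partial_ih\|_4$, so that $\sum_i w_i^2\le b^2$. Since $(|t|-w)_+\le t^2/(4w)$ for $w>0$, the resulting function $g_0$ satisfies $\|h-g_0\|_2\le\|u\|_2/(4L)$.

Let $g$ be $g_0$ truncated to $[-b,b]$. By the same scalar inequality, truncating $h$ moves it by at most $\|u\|_2/(4L)$ in $L_2$. Truncation is $1$-Lipschitz, so $g$ has all three properties. ∎

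## 3. Proof of Theorem 1

Fix $T$ and $p$. Write $a_j=\mathrm{Inf}_j^p(T)$, $V=\operatorname{Var}T$ and $1/p+1/p'=1$. When $p=1$, powers with exponent $1/p'$ are read as $1$. We identify a function on $\{\pm1\}^n$ with a diagonal matrix, so that $x_j$ corresponds to $Z_j$.

**Lemma 6.** *Let $g$ be a real function of the coordinates in a set $Q$ with $j\notin Q$. Suppose $\|g\|_\infty\le b$ and $\sum_i\|\partial_ig\|_\infty^2\le b^2$. Put $\beta=(a_j^2+\sum_{i\in Q}a_i^2)^{1/2}$. Then*
$$|\tau(TZ_jg)|\le2b\,a_j^{1/p}\beta^{1/p'}.$$

*Proof.* For $\sigma\in\{X,Y,Z\}$, the commutator $[T,\sigma_i]=[d_iT,\sigma_i]$ has $L_p$-norm at most $2a_i^{1/p}$ and operator norm at most $2$. Hence
$$\|[T,\sigma_i]\|_q\le2a_i^{1/q}\qquad(p\le q\le\infty).\tag{4}$$

Since $T$ is unitary, $\pi(x,y)=2^{-n}|\langle x|T|y\rangle|^2$ is a probability distribution. For diagonal $v$ we have $\|[T,v]\|_2^2=\mathbb E_\pi(v(x)-v(y))^2$. Taking $v=Z_i$ and using (4) with $q=2$ gives $\Pr_\pi[x_i\ne y_i]\le a_i$. Therefore
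$$\|[T,g]\|_2^2\le2b\,\mathbb E_\pi|g(x)-g(y)|\le4b\sum_{i\in Q}\|\partial_ig\|_\infty a_i\le4b^2\beta .$$
Since $\|[T,g]\|_\infty\le2b$ and $p'\ge2$, it follows that $\|[T,g]\|_{p'}\le2b\beta^{1/p'}$. By the Leibniz rule, (4), and $a_j\le\beta$,
$$\|[T,Y_jg]\|_{p'}\le4b\,\beta^{1/p'}.\tag{5}$$

Expanding and using $T^2=1$ gives, for all matrices $F,G$, the identity familiar from Chern character formulas:
$$\tau\big(T[F,G]\big)=-\tfrac12\,\tau\big(T[T,F][T,G]\big).$$
Take $F=X_j$ and $G=Y_jg$, so that $[F,G]=2iZ_jg$. Hölder's inequality yields
$$|\tau(TZ_jg)|\le\tfrac14\|[T,X_j]\|_p\,\|[T,Y_jg]\|_{p'}.$$
Now apply (4) and (5). ∎

The case $U=[n]$ of the next proposition is (1).

**Proposition 7.** *For every $U\subseteq[n]$,*
$$\sum_{s\ne0,\ \operatorname{supp}s\subseteq U}12^{-|s|}\widehat T(s)^2\le\sqrt V\,\Lambda,\qquad\text{where }\Lambda=\Big(\sum_{j\in U}a_j^\alpha\Big)^{1/\alpha}.$$

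*Proof.* Relabel so that $U=\{1,\dots,k\}$ and $a_1\ge\dots\ge a_k$. Put $\beta_j=(\sum_{i=j}^ka_i^2)^{1/2}$. The ordering gives $\beta_j^2\le a_j^{2-\alpha}\Lambda^\alpha$. Since $\alpha(1+1/p')=2$,
$$\sum_{j\le k}a_j^{2/p}\beta_j^{2/p'}\le\Lambda^{\alpha/p'}\sum_{j\le k}a_j^{2-\alpha/p'}=\Lambda^{\alpha/p'+\alpha}=\Lambda^2.\tag{6}$$

Let $f(x)=\langle x|T|x\rangle$. Its Fourier coefficients are the coefficients of $T$ on the diagonal Pauli strings, so $\operatorname{Var}f\le V$. Put
$$u=\sum_{\emptyset\ne S\subseteq U}2^{-|S|}\widehat f(S)x^S,\qquad W=\|u\|_2^2=\langle f,Nu\rangle .$$
Group the monomials by their least index to write $u=\sum_jx_ju_j(x_{j+1},\dots,x_k)$. Then $\sum_j\|u_j\|_2^2=W$ and $2Nu=\sum_jx_jNu_j$.

Fix $L>0$, and let $g_j(x_{j+1},\dots,x_k)$ be the approximation to $Nu_j$ given by Lemma 5. The functions $x_j(Nu_j-g_j)$ have mean zero and are pairwise orthogonal. Their sum therefore has norm at most $\sqrt W/(2L)$. Using Lemma 6, the Cauchy–Schwarz inequality and (6), we obtain
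$$2W\le\frac{\sqrt{VW}}{2L}+\sum_j|\tau(TZ_jg_j)|\le\frac{\sqrt{VW}}{2L}+2L\sum_j\|u_j\|_2\,a_j^{1/p}\beta_j^{1/p'}\le\sqrt W\Big(\frac{\sqrt V}{2L}+2L\Lambda\Big).$$
Optimizing over $L$ gives
$$W=\sum_{\emptyset\ne S\subseteq U}4^{-|S|}\widehat f(S)^2\le\sqrt V\Lambda.\tag{7}$$

Finally we average over local bases, in the spirit of the reduction in [VZ]. Conjugate each qubit independently by a unitary inducing a uniformly random cyclic permutation of $X,Y,Z$. The result is again a quantum Boolean function, with the same $V$ and the same $a_j$. A string $\sigma_s$ becomes diagonal with probability $3^{-|s|}$. Averaging (7) proves the proposition. ∎

### Proof of (2)

We pass from the spectral bound to isoperimetry as in [EKLM, JLLZ1]. Write $\Lambda=\Lambda_p(T)$.

*Step 1: a bound proportional to the variance.* Write $T=\pm(1-2P)$, where $P$ is a projection with $\tau(P)\le1/2$. Then $V\ge2\tau(P)$. The diagonal of $P$ takes values in $[0,1]$, so (3) bounds the quantity $W$ in (7) by $4\tau(P)^{3/2}\le2V^{3/2}$. Averaging over bases gives $\mathrm{Stab}_{1/12}(T)\le2V^{3/2}$. Taking the geometric mean with (1),
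$$\mathrm{Stab}_{1/12}(T)\le2V\sqrt\Lambda.\tag{8}$$

*Step 2: a semigroup estimate.* Let $P_t=\exp(-t\sum_jd_j)$. We use the known bound $|\nabla P_tT|^2\le1/t$ (see [RWZ, JLLZ2]), and recall its proof.

Put $P_t^{(j)}=\exp(-t\sum_{i\ne j}d_i)$. This map is unital and completely positive, and $d_jP_t=e^{-t}P_t^{(j)}d_j$. Also $e^{-t}P_t^{(j)}A\le P_tA$ for $A\ge0$. The Kadison–Schwarz inequality therefore gives $|\nabla P_tA|^2\le P_t(|\nabla A|^2)$. For self-adjoint $A$,
$$(d_jA)A+A\,d_jA-d_j(A^2)=(d_jA)^2+E_j\big((d_jA)^2\big)\ge(d_jA)^2 .$$
Differentiating $v\mapsto P_v((P_{t-v}T)^2)$ now yields
$$1\ge P_t(T^2)-(P_tT)^2\ge\int_0^tP_v\big(|\nabla P_{t-v}T|^2\big)\,dv\ge t\,|\nabla P_tT|^2 .$$

By Hölder's inequality for column matrices,
$$V-\mathrm{Stab}_{e^{-t}}(T)=\int_0^t\sum_j\tau(d_jT\cdot d_jP_vT)\,dv\le2\sqrt t\,\big\||\nabla T|\big\|_1.\tag{9}$$

*Step 3: choice of $t$.* If $\Lambda>1/16$, then (9) with $t=1$ proves (2), because $\mathrm{Stab}_{1/e}(T)\le V/e$.

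If $\Lambda\le1/16$, take $t=\log12/\log(1/\Lambda)\le\log 12$. By Jensen's inequality, (8), and $2\sqrt\Lambda\le\Lambda^{1/4}$,
$$\mathrm{Stab}_{e^{-t}}(T)\le V(2\sqrt\Lambda)^{t/\log12}\le e^{-1/4}V.$$
Then (9) gives $V\sqrt{\log(1/\Lambda)}\le C\||\nabla T|\|_1$. Since $\alpha\le2$, this proves (2). ∎

## 4. Proof of Theorem 2

A product of majorities changes sign abruptly when the sum of one block crosses zero. We replace this jump by a gradual rotation between two basis states that have opposite majorities in a different block. For this we need an involution that nearly negates the sum of a block and depends little on each coordinate.

Write $x^{\oplus B}$ for $x$ with the coordinates in $B$ flipped. For a map $x\mapsto x^{\oplus B(x)}$, call $j$ *relevant at $x$* if $j\in B(x)$ or $B(x^{\oplus j})\ne B(x)$. Put $\Sigma(z)=\sum_iz_i$.

**Lemma 8.** *For every $\varepsilon>0$ there are $\gamma,C>0$ with the following property. For infinitely many odd $m$, there is an involution $R$ of $\{\pm1\}^m$ such that*

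(i) *$\|\Sigma+\Sigma\circ R\|_2\le Cm^{1/2-\gamma}$;*

(ii) *each coordinate is relevant with probability at most $Cm^{-1/2+\varepsilon}$.*

*Proof.* We use a cyclic form of bracket matching [GK]. In a cyclic word of signs, repeatedly delete a $+$ together with a $-$ that immediately follows it among the remaining letters. Distinct available deletions are disjoint, so the set of *survivors* does not depend on the order of deletions. All survivors have the same sign, so their number is the absolute value of the sum of the word. Flipping all survivors negates the sum. It also leaves the set of survivors unchanged, since the same deletions remain possible.

*Labels.* Fix an integer $\ell\ge\max(2,2/\varepsilon)$. Let $q$ be a large odd integer, and put $K=q^\ell$ and $m=K^{2\ell}$. Identify the coordinates with the leaves of a tree of height $\ell$ in which each internal node has $K^2$ cyclically ordered children.

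Given $z\in\{\pm1\}^m$, label leaf $j$ by $\lambda_j=qz_j$. For a node $v$ of height $t\ge1$, put
$$\mu_v=\frac1K\sum_{w\text{ child of }v}\lambda_w,\qquad\lambda_v=\mathrm{rd}_t(\mu_v),\qquad\mathrm{rd}_t(y)=\operatorname{sgn}(y)\lfloor|y|+\xi_t\rfloor ,$$
where the offsets $\xi_t\in[0,1)$ are chosen below. The function $\mathrm{rd}_t$ is odd, nondecreasing, integer valued, and within $1$ of the identity. Its average over $\xi_t$ is the identity.

By induction on the height, flipping one leaf changes each $\lambda_v$ by at most $2q$ and each $\mu_v$ by at most $2q/K$. Call an internal node $v$ *critical* if
$$\mathrm{rd}_t(\mu_v+2q/K)\ne\mathrm{rd}_t(\mu_v-2q/K).$$
No single flip changes the label of a non-critical node. The difference of the two displayed values is a nonnegative integer whose average over $\xi_t$ is $4q/K$. All nodes of a given height have the same distribution. We can therefore fix $\xi_1,\dots,\xi_\ell$ in turn so that each internal node is critical with probability at most $4q/K$.

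*The involution.* For each internal node and each integer $c\ge1$, the children $w$ with $|\lambda_w|=c$ form a cyclic word of signs. Call its survivors *selected*. Let $B(z)$ be the set of leaves whose path to the root, excluding the root, consists of selected nodes. Put $Rz=z^{\oplus B(z)}$.

Consider the same rule on the subtree rooted at a node $v$. By induction on the height, it negates $\lambda_v$ and preserves all selections below $v$. Indeed, it negates exactly the labels of the selected children. This negates the sum of each of the words and preserves their survivors, and $\mathrm{rd}_t$ is odd. Hence $B(Rz)=B(z)$, so $R$ is an involution, and $R$ negates the label of the root.

*Proof of (i).* For $v$ of height $t$, put $e_v=\lambda_v-qK^{-t}\sum_{j\text{ below }v}z_j$. This is an odd function of $z$, so it has mean zero. The errors of siblings are independent, and
$$e_v=(\lambda_v-\mu_v)+K^{-1}\sum_{w\text{ child of }v}e_w.$$
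Thus $\|e_v\|_2\le t$ by induction. At the root this gives $\|\Sigma+\Sigma\circ R\|_2\le2\ell\sqrt m/q$, which is (i) with $\gamma=1/(2\ell^2)$.

*Proof of (ii).* Call $z$ *typical* if:

1. all labels have absolute value at most $q^2$;
2. each word with $c\le q^2$ has at most $qK$ survivors;
3. each node of height at least $2$ has at most $8qK$ critical children.

Labels of siblings are independent and symmetric. Khintchine's inequality gives $\|\lambda_v\|_k\le\sqrt k\,\|\lambda_w\|_k+1$ for a child $w$ and every $k\ge2$. So a given label violates condition 1 with probability $O_{k,\ell}(q^{-k})$.

Given the absolute values of the children's labels, the signs of the nonzero labels are independent and uniform. By Hoeffding's inequality, a given word violates condition 2 with probability at most $2e^{-q^2/2}$. By Chernoff's bound, a given node violates condition 3 with probability at most $e^{-qK}$. Since $m=q^{2\ell^2}$, a union bound with $k$ large shows that $z$ is typical with probability $1-O(1/m)$.

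Suppose a leaf $j$ has an ancestor $w$, of height between $1$ and $\ell-1$, that is neither selected nor critical. Flipping $j$ then changes only labels strictly below $w$, so $w$ remains unselected. Thus $B$ is unchanged and does not contain $j$, and $j$ is not relevant.

For typical $z$, each node of height at least $2$ has at most $q^3K+8qK\le2q^3K$ children that are selected or critical. The number of relevant leaves is therefore at most
$$(2q^3K)^{\ell-1}K^2\le2^\ell K^{\ell+4}\le2^\ell m^{1/2+\varepsilon}.$$
The construction commutes with rotating the children of any node, and these rotations generate a group that is transitive on the leaves. So all leaves are relevant with the same probability, and (ii) follows. ∎

### The operator

From now on constants may depend on $p$ and $\varepsilon$, and $m$ is large. Take $R$ from Lemma 8, and define $L$ and $\eta$ by
$$L^p=m^{1/2-\varepsilon},\qquad\eta=L/\sqrt m .$$
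We use repeatedly that $\Sigma$ takes any given value with probability at most $m^{-1/2}$.

Call $z\in\{\pm1\}^m$ *good* if $\Sigma(z)$ and $\Sigma(Rz)$ have opposite signs and both have absolute value at least $2L$. Goodness is invariant under $R$.

Put $D=m^{1/2-\gamma/2}$. A point is good whenever $|\Sigma(z)|\ge2L+D$ and $|\Sigma(z)+\Sigma(Rz)|\le D$. By (i) and Chebyshev's inequality, $z$ fails to be good with probability $O(m^{-\gamma'})$ for some $\gamma'>0$. Fix an integer $r\ge3/\gamma'$.

Write $x=(x^1,\dots,x^r)$ with blocks $x^a\in\{\pm1\}^m$. Let $\Phi$ apply $R$ to the first good block, and let $\Phi x=x$ if no block is good. Then $\Phi$ is an involution. If some block is good, put
$$\theta(x)=\frac\pi2\prod_{a=1}^r\operatorname{clip}\big(\Sigma(x^a)/L\big),$$
where $\operatorname{clip}$ is truncation to $[-1,1]$. Otherwise put $\theta(x)=\pi/2$. Define
$$T|x\rangle=\sin\theta(x)\,|x\rangle+\cos\theta(x)\,|\Phi x\rangle .$$

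If $\Phi x\ne x$, then $\theta(\Phi x)=-\theta(x)$. So $T$ is a direct sum of $1\times1$ blocks equal to $1$ and of reflections
$$\begin{pmatrix}\sin\theta&\cos\theta\\ \cos\theta&-\sin\theta\end{pmatrix}.$$
Hence $T$ is a quantum Boolean function.

Let $\Omega$ consist of the points with no good block, together with their neighbours in the cube. Let $\mathcal L$ be the set where some block satisfies $|\Sigma(x^a)|\le L+2$. Then $\Pr(\Omega)=O(m^{-2})$ and $\Pr(\mathcal L)=O(\eta)$. Outside $\Omega\cup\mathcal L$, the columns of $T$ equal those of $\mathrm{Maj}_m^{\otimes r}$. This proves $\|T-\mathrm{Maj}_m^{\otimes r}\|_2\to0$.

### Its influences

Put $\rho_j(x)=\big\|(d_jT)|x\rangle\big\|$. Jensen's inequality, applied to the spectral measure in each state $|x\rangle$, gives
$$\mathrm{Inf}_j^p(T)\le\mathbb E\,\rho_j^p,\qquad\big\||\nabla T|\big\|_1\le\mathbb E\Big(\sum_j\rho_j^2\Big)^{1/2}.\tag{10}$$

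Now write $\Phi x=x^{\oplus B(x)}$. For $\sigma\in\{X,Y,Z\}$,
$$\sigma_jT\sigma_j|x\rangle=\sin\theta(y)\,|x\rangle\pm\cos\theta(y)\,|x^{\oplus B(y)}\rangle ,$$
where $y\in\{x,x^{\oplus j}\}$, and the sign is $+$ if $j\notin B(y)$. Consequently $\rho_j\le2$ always, and
$$\rho_j(x)\le2|\theta(x)-\theta(x^{\oplus j})|+2\cos\theta(x)\,\mathbf 1[j\text{ is relevant for }\Phi\text{ at }x].\tag{11}$$

Let $j$ lie in block $b$. Let $\chi_j(x^b)$ be the indicator of the event that $j$ is relevant for $R$ at $x^b$, or that one of $|\Sigma(x^b)|$ and $|\Sigma(Rx^b)|$ is within $2$ of $2L$. By (ii), and because $R$ preserves measure,
$$\mathbb E\chi_j=O(m^{-1/2+\varepsilon})=O(L^{-p}).$$
If $\chi_j=0$, flipping $j$ changes each of the two sums by $2$ and does not affect the goodness of the block. In that case $j$ is not relevant for $\Phi$.

Suppose $x\notin\Omega$. The first term of (11) is at most $2\pi/L$, and it vanishes outside $\mathcal L$. The second term vanishes unless $|\Sigma(x^a)|<L$ for some block $a$. Such a block is not good, and no single flip makes it good, so none of its own coordinates is relevant for $\Phi$. Altogether, for all $x$,
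$$\rho_j(x)\le2\cdot\mathbf 1_\Omega(x)+\frac{2\pi}L\mathbf 1_{\mathcal L}(x)+2\chi_j(x^b)\sum_{a\ne b}\mathbf 1\big[|\Sigma(x^a)|<L\big].$$
The blocks are independent, so
$$\mathbb E\rho_j^p=O(m^{-2}+\eta L^{-p})=O(\eta L^{-p})=O\big(m^{-1+1/(2p)+\varepsilon}\big).$$
Since $1-1/(2p)=1/\alpha$, this and (10) give the influence bound.

Finally, let $p=2$. All the $\rho_j$ vanish outside $\Omega\cup\mathcal L$, which has probability $O(\eta)$. By (10) and the Cauchy–Schwarz inequality,
$$\big\||\nabla T|\big\|_1\le O(\sqrt\eta)\,\big(n\eta L^{-2}\big)^{1/2}=O(\eta\sqrt m/L)=O(1).\qquad∎$$

## 5. Proof of Theorem 3

Let $G=n^{-1/2}\sum_{j=1}^nZ_j$.

**(a)** On qubits $0,1,\dots,n$, take
$$T=Z_0\cos G+X_0\sin G .$$
This is a traceless quantum Boolean function. We have
$$e^{iG}=\prod_j\big(\cos n^{-1/2}+iZ_j\sin n^{-1/2}\big).$$
So, under the distribution $\widehat T(s)^2$, the support of $s$ contains qubit $0$ and contains each other qubit independently with probability $\sin^2n^{-1/2}\le1/n$. Hence $I(T)\le2$.

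The Pauli weight supported inside any set of at most $n/2$ qubits is at most $(\cos^2n^{-1/2})^{n/2}\le e^{-1/2}$. Therefore $\|T-A\|_2^2\ge1-e^{-1/2}>1/3$.

**(b)** Fix $k$, and take $k+1$ further qubits, with Pauli operators $X'_a,Z'_a$. In the sequence
$$Z'_1,\ X'_1X'_2,\ Z'_2,\ X'_2X'_3,\ \dots,\ Z'_{k+1},$$
consecutive terms $A,A'$ anticommute. Join them by the arcs $A\cos t+A'\sin t$, $0\le t\le\pi/2$. This gives a $\pi k$-Lipschitz path $(A_t)_{0\le t\le1}$ of traceless quantum Boolean functions. For $t\in[(a-1)/k,a/k]$, the operator $A_t$ acts only on the new qubits $a$ and $a+1$.

Let $F$ be the standard Gaussian distribution function, and put
$$T=\sum_{z\in\{\pm1\}^n}A_{F(G(z))}\otimes|z\rangle\langle z| .$$
This is a traceless quantum Boolean function. By the central limit theorem, $F(G)$ converges in distribution to the uniform law on $[0,1]$. So for large $n$, each of the $k+1$ new qubits has influence at most $3/k$. By the Lipschitz bound, each of the other $n$ qubits has influence at most $4k^2/n$. Thus
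$$\sum_j\varphi(I_j)\le(k+1)\sup_{t\le3/k}\varphi(t)+n\sup_{t\le4k^2/n}\varphi(t).$$
Let $n\to\infty$ and then $k\to\infty$.

**(c)** Put $\kappa=I(T)/\varepsilon$. If $\kappa\le1$, take $J=\emptyset$, since $\operatorname{Var}T\le I(T)$.

Otherwise put $\delta=(2\kappa\,12^{2\kappa})^{-4}$ and $J=\{j:I_j>\delta\}$. Then $|J|\le\kappa/\delta\le e^{C\kappa}$. The Pauli weight of $T$ above degree $2\kappa$ is at most $\varepsilon/2$. For the lower degrees, apply Proposition 7 with $p=2$ and $U=[n]\setminus J$. There $\Lambda\le\delta^{1/4}I(T)^{3/4}$ and $\sqrt V\le V^{1/4}\le I(T)^{1/4}$. Hence
$$\operatorname{Var}(E_JT)\le\varepsilon/2+12^{2\kappa}\delta^{1/4}I(T)=\varepsilon.\qquad∎$$
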